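\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\Add}{\mathrm{Add}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The $T$-count of Toffoli layers and other unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lower bound for the number of $T$ gates in a measurement-free Clifford+$T$ circuit is obtained by reading the circuit from both ends. For a large class of unitaries it is twice the stabilizer nullity, and it puts no restriction on Hadamard gates or ancillas. We deduce that $m$ disjoint Toffoli gates have $T$-count exactly $6m+1$, and that the controlled swap of two $m$-qubit registers has $T$-count exactly $4m+3$. Optimality was known for restricted circuits, chiefly Hadamard-free ones, and by computer search for a single gate without ancillas. Both bounds persist at every fidelity above $\cos^2(\pi/8)$, and this threshold is sharp. We also show that $n$-bit addition requires $6n-6$ $T$ gates, a number which is attained with reusable catalysts.
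\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the main results}\label{problemsect}
Let $V$ be a unitary operator on $n$ qubits. In the standard schemes for fault-tolerant quantum computation, Clifford gates are cheap and each gate $T=\mathrm{diag}(1,e^{i\pi/4})$ consumes a magic state (see, e.g., \cite{BK,Litinski}). One therefore wants to know the {\it $T$-count} of $V$, the least number of $T$ gates with which it can be built.

By a {\it circuit} we mean a pair $(U,\phi)$, where $U$ is a product of Clifford gates and gates $T^{\pm1}$ on $n+s$ qubits, and $\phi$ is a unit vector giving the initial state of the $s$ ancillas. The number $s$ is arbitrary, and there are no measurements. The circuit {\it implements} $V$ if there is a vector $\phi'$ such that
\begin{equation}\label{implement}
U(\psi\ot\phi)=V\psi\ot\phi'\quad\text{for all }\psi .
\end{equation}
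Write $\cT(V)$ for the least number of gates $T^{\pm1}$ in an implementation with {\it clean} ancillas, $\phi=\phi'=\ket{0\cdots0}$. Write $\cT_*(V)\le\cT(V)$ for the least number when $\phi$ and $\phi'$ are unrestricted. Thus $\cT_*$ allows any resource state free of charge. If $\phi'=\phi$, the state is called a {\it catalyst}.

The simplest general lower bound is the {\it stabilizer nullity} $\nu(V)$ of \cite{BCHK,JW}, see \S\ref{nullsect}. For a layer of $m$ disjoint Toffoli gates it equals $3m$, and the entropy bound of \cite{Zhu}, as evaluated in \cite{Maz}, gives about $3.71m$. The best circuit, due to Campbell and Howard \cite{CH}, has $6m+1$ $T$ gates. With measurement and classical feed-forward $4m$ suffice \cite{Jones}, so no bound that tolerates feed-forward can close the gap.

The gap has been closed in two restricted models. Gosset, Kliuchnikov, Mosca and Russo \cite{GKMR} showed by computer search that one Toffoli gate needs seven $T$ gates when there are no ancillas. For Hadamard-free circuits the $T$-count is the rank of a symmetric tensor over $\FF_2$ \cite{AM,HC}. There Campbell and Howard determined it for gates sharing a control, and Mazumder \cite{Maz} recently proved that $6m+1$ is optimal for disjoint gates. Mazumder asks whether the Hadamard-free count of a diagonal gate is a lower bound for all measurement-free circuits with clean ancillas. He reports a positive answer for circuits with at most two internal Hadamard gates, and for a few other special classes.

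Our contributions are as follows. We
\begin{itemize}
\item Give a criterion on $V$ which implies $\cT_*(V)\ge2\nu(V)$, also for approximate circuits, see Theorem \ref{criterion}.
\item Determine $\cT$ and $\cT_*$ for Toffoli layers and controlled swaps, see Theorem \ref{maintoffoli}.
\item Determine $\cT_*$ for the $n$-bit adder, see Theorem \ref{mainadder}.
\item Extend the lower bound of \cite{Maz} for diagonal gates to all circuits, see Theorems \ref{diagonal} and \ref{plusone}. This answers Mazumder's question for every gate on which his bound is attained. We do not answer it for the remaining gates.
\end{itemize}

The following chart collects the old and new values. Hadamard-free entries refer to the diagonal form of the gate.

\begin{center}
{\small
\begin{tabular}{|l|l|c|l|}
\hline
{\bf case}&{\bf model}&{\bf $T$ gates}&{\bf reference}\\
\hline
one Toffoli gate&no ancillas&$7$&\cite{GKMR}\\
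\hline
$m$ disjoint Toffoli gates&Hadamard-free&$6m+1$&\cite{CH,Maz}\\
&clean ancillas&$6m+1$&Thm. \ref{maintoffoli}\\
&any ancilla state&$6m$&Thm. \ref{maintoffoli}\\
&with feed-forward&$\le4m$&\cite{Jones}\\
\hline
controlled swap of two&Hadamard-free&$4m+3$&\cite{CH}\\
$m$-qubit registers&clean ancillas&$4m+3$&Thm. \ref{maintoffoli}\\
&any ancilla state&$4m+2$&Thm. \ref{maintoffoli}\\
\hline
$n$-bit adder&clean ancillas&$6n-6$ to $8n-8$&Thm. \ref{mainadder}\\
&any ancilla state&$6n-6$&Thm. \ref{mainadder}\\
&with feed-forward&$\le4n-4$&\cite{Gidney}\\
\hline
non-Clifford Boolean&clean ancillas&$\ge2\nu+1$&Thm. \ref{plusone}\\
phase oracle&any ancilla state&$\ge2\nu$&Thm. \ref{diagonal}\\
\hline
\end{tabular}}
\end{center}

\subsection{Toffoli gates and adders}
A circuit with $N$ $T$ gates can be rewritten as a sequence of rotations $e^{i\pi P_1/8},\dots,e^{i\pi P_N/8}$ about Pauli operators $P_j$, followed by a Clifford operator. The method is already visible in the smallest case.

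\begin{example}[One Toffoli gate]\label{oneex}
The Toffoli gate is Clifford equivalent to $V\ket x=(-1)^{x_1x_2x_3}\ket x$. Take a circuit for $V$ without ancillas, and for $v\in\FF_2^3$ let $X^v\ket x=\ket{x+v}$.

If $v\neq0$, then $VX^vV^\dagger$ is not a Pauli operator, so $X^v$ anticommutes with some $P_j$. Mark the first such index $j$. By linear algebra, three indices are marked as $v$ varies. Starting from the output and moving backwards, we mark three indices in the same way.

Suppose an index were marked twice, by $X^v$ from the input and by $X^w$ from the output. Then $X^v$ and $V^\dagger X^wV$ would be Pauli operators on the two sides of a single rotation. This forces $(V^\dagger X^wVX^v)^4=-I$, see Proposition \ref{observation}. But $V^\dagger X^wVX^v$ is a translation of $\FF_2^3$ times a diagonal matrix of signs, so its fourth power is $I$. Hence $N\ge6$. The seventh gate is accounted for in \S\ref{plusonesect}.
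\end{example}

The argument extends to approximate circuits. The {\it fidelity} of a circuit with $V$ is the entanglement fidelity between $V$ and the channel obtained by discarding the ancillas at the end, see \S\ref{approxsect}.

\begin{theorem}\label{maintoffoli}
Let $V$ consist of $m\ge1$ Toffoli gates, divided into $k$ nonempty groups. Assume the gates in each group have one control qubit in common, and no other qubits are shared. Then
$$\cT(V)=4m+2k+1,\qquad \cT_*(V)=4m+2k .$$
The second value is attained with one catalyst qubit in the state $\ket T=T\ket+$.

Moreover, every circuit whose fidelity with $V$ exceeds $\cos^2(\pi/8)\approx0.854$ has at least $4m+2k$ $T$ gates, and at least $4m+2k+1$ if $\phi=\ket{0\cdots0}$. Both assertions fail if fidelity equal to $\cos^2(\pi/8)$ is allowed.
\end{theorem}

The case $k=m$ is the layer of disjoint gates. A swap is a product of three CNOT gates, and to control it one only needs to control the middle one. So the controlled swap of two $m$-qubit registers is Clifford equivalent to the case $k=1$.

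Let $\Add_n\ket{a,b}=\ket{a,\ a+b\bmod 2^n}$ be the adder on two $n$-qubit registers.

\begin{theorem}\label{mainadder}
For all $n\ge1$,
$$\cT_*(\Add_n)=6n-6,$$
and this value is attained with the catalyst $\ket T^{\ot(n-1)}$. In particular $6n-6\le\cT(\Add_n)\le8n-8$. The lower bound holds for every circuit whose fidelity with $\Add_n$ exceeds $\cos^2(\pi/16)\approx0.962$.
\end{theorem}

The upper bound here is essentially due to Gidney \cite{Gidney}. For comparison, the lower bound in \cite[\S4.2]{BCHK}, which allows feed-forward, is $n+1$, and the nullity is $3n-3$ (Lemma \ref{addernullity}). By the two theorems, the constructions of \cite{Jones,Gidney} beat every measurement-free circuit by a factor of at least $3/2$, whatever resource state that circuit is given.

\subsection{Overview}
Notation and basic facts about nullity and fidelity are in \S\ref{backsect}. In \S\ref{freesect} we recall the circuits of Campbell and Howard and show that a catalyst removes one of their $T$ gates. The general criterion is proved in \S\ref{endssect}. In \S\ref{diagsect} we apply it to diagonal unitaries and prove Theorem \ref{maintoffoli}. Theorem \ref{mainadder} is proved in \S\ref{addersect}. Finally, \S\ref{examplesect} treats controlled Clifford operators and rotations through other angles.

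\section{Background}\label{backsect}

\subsection{Notation}
A {\it Pauli operator} is $\pm1$ times a tensor product of the matrices $I,X,Y,Z$. It is Hermitian with square $I$. Modulo scalars, the Pauli operators on $n$ qubits form an $\FF_2$-vector space $\cP_n$ of dimension $2n$, and we use the same letter for an operator and its class. For $v\in\FF_2^n$ and a linear form $\ell$ on $\FF_2^n$, put
$$X^v\ket x=\ket{x+v},\qquad Z^\ell\ket x=(-1)^{\ell(x)}\ket x .$$
Each Pauli operator is a fourth root of unity times some $X^vZ^\ell$.

A {\it Clifford operator} is a unitary which conjugates Pauli operators to Pauli operators. Scalars are included, so global phases are free. The diagonal Clifford operators are generated by scalars, the gates $T^2$, and controlled-$Z$ gates.

We write $\tau(M)=2^{-n}\operatorname{Tr}M$ for the normalized trace on $n$ qubits. For a function $f:\FF_2^n\to\FF_2$, the {\it phase oracle} $V_f$ is given by $V_f\ket x=(-1)^{f(x)}\ket x$.

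\subsection{Pauli rotations}
For a Pauli operator $P$ let $R(P)=e^{i\pi P/8}$. Then $R(P)^2$ is Clifford and $R(P)^8=-I$. If a Pauli operator $Q$ anticommutes with $P$, then $R(P)Q=QR(P)^{-1}$.

Up to scalars $T^{\pm1}=R(\mp Z)$, so each $R(P)$ can be built with at most one $T$ gate. Conversely, moving all Clifford gates to the end as in \cite{GKMR}, a circuit with $N$ $T$ gates takes the form
\begin{equation}\label{normalform}
U=C\,R(P_N)\cdots R(P_1),
\end{equation}
where $C$ is Clifford and the $P_j$ are Pauli operators on all $n+s$ qubits.

\subsection{Stabilizer nullity}\label{nullsect}
For a unitary $V$ on $n$ qubits let
$$K(V)=\{Q\in\cP_n\mid VQV^\dagger\text{ is a Pauli operator}\}.$$
This is a subspace, and its codimension $\nu(V)$ is the {\it unitary stabilizer nullity} of \cite{JW}. Conjugation by $V$ maps $K(V)$ onto $K(V^\dagger)$, so $\nu(V^\dagger)=\nu(V)$. One has $\nu(V)=0$ exactly when $V$ is Clifford. Multiplying $V$ on either side by a Clifford operator changes none of $\nu$, $\cT$, $\cT_*$.

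For Pauli operators $Q,Q'$ set
$$\widehat V(Q,Q')=\tau(Q'VQV^\dagger)\in[-1,1].$$
This number is $\pm1$ if and only if $VQV^\dagger=\pm Q'$.

\begin{definition}
Let $0<\alpha\le\pi/8$. We say $V$ is {\it $\alpha$-separated} if each $\widehat V(Q,Q')$ is either $\pm1$ or of absolute value at most $\cos2\alpha$.
\end{definition}

There are finitely many pairs $Q,Q'$, so every $V$ is $\alpha$-separated for all sufficiently small $\alpha$.

\subsection{Approximate circuits}\label{approxsect}
Give the space of linear maps from $n$ qubits to $n+s$ qubits the inner product $\langle M,M'\rangle=\tau(M^\dagger M')$. Isometries are unit vectors. On the unit sphere we use the metric
$$\angle(M,M')=\arccos\operatorname{Re}\langle M,M'\rangle ,$$
which is invariant under multiplication by unitaries on the left and on the right.

Let $\iota_\phi$ be the isometry $\psi\mapsto\psi\ot\phi$. The {\it fidelity} of $(U,\phi)$ with $V$ is
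$$F=\max_{\|\phi'\|=1}|\langle\iota_{\phi'}V,U\iota_\phi\rangle|^2 ,$$
and its {\it error} is $\delta=\arccos\sqrt F$. If $E_1,E_2,\dots$ are Kraus operators for the channel which applies $U\iota_\phi$ and discards the ancillas, then $F=\sum_j|\tau(V^\dagger E_j)|^2$. So $F$ is the usual entanglement fidelity. The error is zero exactly when \eqref{implement} holds.

We always choose the maximizing $\phi'$ with its phase adjusted so that
\begin{equation}\label{errorangle}
\angle(U\iota_\phi,\iota_{\phi'}V)=\angle(U^\dagger\iota_{\phi'},\iota_\phi V^\dagger)=\delta .
\end{equation}

\begin{lemma}\label{transport}
Let $(U,\phi)$ have error $\delta$ for $V$. Let $Q,Q'$ be Pauli operators on $n$ qubits, and let $S$ be a Pauli operator on the ancillas with $S\phi=\phi$. Then
\begin{align}
\angle\big(U(Q\ot S)U^\dagger\iota_{\phi'},\ \iota_{\phi'}VQV^\dagger\big)&\le2\delta,\label{forward}\\
\angle\big(U^\dagger(Q'\ot I)U\iota_{\phi},\ \iota_{\phi}V^\dagger Q'V\big)&\le2\delta.\label{backward}
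\end{align}
Assume moreover that $V$ is $\alpha$-separated and $\delta<\alpha$. If $U(Q\ot S)U^\dagger$ is a Pauli operator, then $Q\in K(V)$. If $U^\dagger(Q'\ot I)U$ is a Pauli operator, then $Q'\in K(V^\dagger)$.
\end{lemma}

\begin{proof}
By \eqref{errorangle}, both maps in \eqref{forward} are at distance $\delta$ from $U(Q\ot S)\iota_\phi V^\dagger=U\iota_\phi QV^\dagger$. Likewise both maps in \eqref{backward} are at distance $\delta$ from $U^\dagger(Q'\ot I)\iota_{\phi'}V=U^\dagger\iota_{\phi'}Q'V$.

Suppose $U(Q\ot S)U^\dagger=Q_1\ot S_1$ with $Q_1,S_1$ Pauli operators. Then \eqref{forward} reads
$$\langle\phi',S_1\phi'\rangle\,\widehat V(Q,Q_1)\ge\cos2\delta>\cos2\alpha .$$
Hence $\widehat V(Q,Q_1)=\pm1$ and $Q\in K(V)$. The last assertion follows from \eqref{backward} in the same way.
\end{proof}

\section{Circuits without Hadamard gates}\label{freesect}

\subsection{Review of known constructions}
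Let $\cD_n$ be the group generated by the scalars and the rotations $R(Z^\ell)$. For linear forms $s,a,b,c$ one has
\begin{equation}\label{cube}
V_{abc}=\exp\Big(\frac{i\pi}8Z^s(I-Z^a)(I-Z^b)(I-Z^c)\Big),
\end{equation}
since the exponent is $\pm i\pi$ where $a=b=c=1$ and is zero elsewhere. On expanding, the right hand side becomes a product of eight rotations $R(\pm Z^\ell)$, one for each vertex $\ell=s+\epsilon_1a+\epsilon_2b+\epsilon_3c$ of a cube. In particular $\cD_n$ contains $V_f$ whenever $\deg f\le3$.

After conjugating by Hadamard gates on the targets, the operator of Theorem \ref{maintoffoli} is $V_f$ with
\begin{equation}\label{layer}
f=\sum_{t=1}^m a_tb_tc_t .
\end{equation}
Here $a_1,b_1,\dots,a_m,b_m$ are distinct variables and each $c_t$ is one of $k$ further variables. We number the gates so that each group is consecutive.

\begin{proposition}[Campbell--Howard \cite{CH}]\label{chain}
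For $f$ as in \eqref{layer}, $V_f$ is the product of a diagonal Clifford operator and $4m+2k+1$ rotations $R(\pm Z^\ell)$.
\end{proposition}

\begin{proof}
Apply \eqref{cube} to the $t$-th term with $s=s_t$, where $s_1=0$ and $s_{t+1}=s_t+a_t+b_t$. The cubes $t$ and $t+1$ share the vertex $s_{t+1}$. If $c_t=c_{t+1}$, which happens $m-k$ times, they also share $s_{t+1}+c_t$. These pairings are disjoint, and two rotations at the same vertex multiply to a Clifford operator. The rotation at $s_1$ is a scalar. There remain $8m-2(m-1)-2(m-k)-1=4m+2k+1$ rotations.
\end{proof}

We will also use the following standard Gauss sum estimate.

\begin{lemma}\label{gauss}
Every $V\in\cD_n$ is $\pi/8$-separated.
\end{lemma}

\begin{proof}
For any diagonal unitary $V\ket x=u(x)\ket x$,
\begin{equation}\label{derivative}
V^\dagger X^wZ^\ell V\ket x=(-1)^{\ell(x)}h_w(x)\ket{x+w},\qquad h_w(x)=\frac{u(x)}{u(x+w)} .
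\end{equation}
So the nonzero numbers $|\widehat V(Q,Q')|$ are absolute values of Fourier coefficients of the functions $h_w$.

If $V$ is a scalar times $\prod_jR(\pm Z^{\ell_j})$, then $h_w(x)=\prod\exp(\pm\frac{i\pi}4(-1)^{\ell_j(x)})$, the product being over those $j$ with $\ell_j(w)=1$. It follows that
$$h_w(x+y)\overline{h_w(x)}=\gamma(y)(-1)^{\beta(x,y)},\qquad \beta(x,y)=\sum_j\ell_j(w)\ell_j(x)\ell_j(y),$$
with $|\gamma(y)|=1$. Averaging first over $x$ and then over $y$, each Fourier coefficient has squared modulus at most $2^{-\rank\beta}$. For $\beta\ne0$ this is at most $\cos^2(\pi/4)$. For $\beta=0$ the function $h_w$ is a constant times a character, and its coefficients have modulus $0$ or $1$.
\end{proof}

\subsection{A catalyst saves one gate}
The next lemma gives the upper bound for $\cT_*$ in Theorem \ref{maintoffoli}. It is also used to prove the lower bound for $\cT$.

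\begin{lemma}\label{saving}
Suppose a phase oracle $V_f$ is the product of a diagonal Clifford operator and $N\ge1$ rotations $R(\epsilon_jZ^{\ell_j})$, $\epsilon_j=\pm1$. Then $\cT_*(V_f)\le N-1$. If $N$ is odd, one may take $\phi=\phi'=\ket T$.
\end{lemma}

\begin{proof}
The Clifford factor can be written as $e^{i\theta}\prod_tR(Z^{m_t})^2$ for some linear forms $m_t$, repetitions allowed. Thus for all $x$,
$$\theta+\frac\pi4\sum_t(-1)^{m_t(x)}+\frac\pi8\sum_{j=1}^N\epsilon_j(-1)^{\ell_j(x)}\equiv\pi f(x)\pmod{2\pi}.$$
This remains true if the left hand side is negated. Adjoining one ancilla, we obtain
$$V_f\ot I=(I\ot e^{i\theta Z})\prod_tR(Z^{m_t}\ot Z)^2\prod_{j=1}^NR(\epsilon_jZ^{\ell_j}\ot Z).$$
Let $U_0$ be this product with the first factor and the factor $j=N$ omitted. Let $C_0\ket{x,y}=\ket{x,y+\ell_N(x)}$. The Clifford operator $C_0$ conjugates $Z^{\ell_N}\ot Z$ to $I\ot Z$, and it fixes every vector $\psi\ot\ket+$. Hence
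$$C_0U_0\big(\psi\ot e^{i\theta Z}\ket+\big)=C_0R(-\epsilon_NZ^{\ell_N}\ot Z)\big(V_f\psi\ot\ket+\big)=V_f\psi\ot R(-\epsilon_NZ)\ket+ ,$$
and $C_0U_0$ uses at most $N-1$ $T$ gates. If $N$ is odd, then $\theta$ is an odd multiple of $\pi/8$. In that case both ancilla states differ from $\ket T$ by one-qubit Clifford operators.
\end{proof}

\section{Reading a circuit from both ends}\label{endssect}

\subsection{The basic identity}
Fix a circuit in the form \eqref{normalform}, and put $W=R(P_N)\cdots R(P_1)$. Define a linear map
$$\lambda:\cP_{n+s}\to\FF_2^N$$
by letting the $j$-th coordinate of $\lambda(M)$ be $1$ exactly when $M$ anticommutes with $P_j$.

A nonzero vector of $\FF_2^N$ {\it begins} at its first nonzero coordinate and {\it ends} at its last one. By reduction to echelon form, the vectors of a $d$-dimensional subspace begin at exactly $d$ different indices, and end at exactly $d$ different indices.

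\begin{proposition}\label{observation}
Let $M,M'$ be Pauli operators such that $\lambda(M)$ begins at $j$ and $\lambda(M')$ ends at $j$. Then
$$(W^\dagger M'WM)^4=-I .$$
\end{proposition}

\begin{proof}
Put $R=R(P_j)$ and $W_0=R(P_{j-1})\cdots R(P_1)$. The operator $M'$ commutes with the rotations after the $j$-th, and $M$ commutes with $W_0$. Both anticommute with $P_j$. Therefore
$$W^\dagger M'WM=W_0^\dagger\,R^{-1}M'RM\,W_0=W_0^\dagger\,M'MR^{-2}\,W_0 .$$
Now $M'M$ commutes with $R$ and has square $\pm I$. So $(M'MR^{-2})^4=R^{-8}=-I$.
\end{proof}

\subsection{A sufficient criterion for doubling the nullity bound}
For Pauli operators $Q,Q'$ on $n$ qubits let
$$g(Q,Q')=V^\dagger Q'VQ .$$
This is a product of two involutions, so it is conjugate to its inverse and its powers have real trace.

\begin{theorem}\label{criterion}
Let $A,B\subseteq\cP_n$ be subspaces and let $0<\alpha\le\pi/8$. Assume that $V$ is $\alpha$-separated and that
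\begin{equation}\label{fourth}
\tau\big(g(Q,Q')^4\big)\ge-\cos8\alpha\quad\text{for all }Q\in A,\ Q'\in B .
\end{equation}
If a circuit $(U,\phi)$ with $N$ $T$ gates has error $\delta<\alpha$ for $V$, then
\begin{equation}\label{bound}
N\ge\dim\frac A{A\cap K(V)}+\dim\frac B{B\cap K(V^\dagger)} .
\end{equation}
If equality holds, then every $P_j$ in \eqref{normalform} commutes with $Q\ot S$ for all $Q\in A\cap K(V)$ and all Pauli operators $S$ with $S\phi=\pm\phi$.
\end{theorem}

\begin{proof}
Let $\cS\subseteq\cP_s$ be the subspace of Pauli operators $S$ with $S\phi=\pm\phi$. Consider the linear maps
\begin{align*}
\lambda_{\rm in}&:A\oplus\cS\to\FF_2^N,&(Q,S)&\mapsto\lambda(Q\ot S),\\
\lambda_{\rm out}&:B\to\FF_2^N,&Q'&\mapsto\lambda\big(C^\dagger(Q'\ot I)C\big).
\end{align*}
If $\lambda_{\rm in}(Q,S)=0$, then $U(Q\ot S)U^\dagger=C(Q\ot S)C^\dagger$ is a Pauli operator. If $\lambda_{\rm out}(Q')=0$, then $U^\dagger(Q'\ot I)U=C^\dagger(Q'\ot I)C$ is a Pauli operator. By Lemma \ref{transport},
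\begin{equation}\label{kernels}
\ker\lambda_{\rm in}\subseteq(A\cap K(V))\oplus\cS,\qquad\ker\lambda_{\rm out}\subseteq B\cap K(V^\dagger).
\end{equation}

We claim that no vector in the image of $\lambda_{\rm in}$ begins at an index where a vector in the image of $\lambda_{\rm out}$ ends. Suppose that $\lambda_{\rm in}(Q,S)$ and $\lambda_{\rm out}(Q')$ were such a pair, with the sign of $S$ chosen so that $S\phi=\phi$. Put
$$G=U^\dagger(Q'\ot I)U\,(Q\ot S),\qquad g=g(Q,Q').$$
Proposition \ref{observation}, with $M=Q\ot S$ and $M'=C^\dagger(Q'\ot I)C$, gives $G^4=-I$. On the other hand $(Q\ot S)\iota_\phi=\iota_\phi Q$, so \eqref{backward} gives $\angle(G\iota_\phi,\iota_\phi g)\le2\delta$. Hence
$$\angle(-\iota_\phi,\iota_\phi g^4)\le\sum_{t=0}^3\angle\big(G^{4-t}\iota_\phi g^t,\ G^{3-t}\iota_\phi g^{t+1}\big)\le8\delta<8\alpha\le\pi .$$
Taking cosines, $-\tau(g^4)>\cos8\alpha$. This contradicts \eqref{fourth} and proves the claim.

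The claim exhibits two disjoint sets of indices, of sizes $\rank\lambda_{\rm in}$ and $\rank\lambda_{\rm out}$. Thus $N\ge\rank\lambda_{\rm in}+\rank\lambda_{\rm out}$, and \eqref{bound} follows from \eqref{kernels}. If equality holds in \eqref{bound}, the first inclusion in \eqref{kernels} is an equality, which is the last assertion.
\end{proof}

\begin{corollary}\label{exact}
If $g(Q,Q')^4\ne-I$ for all $Q\in A$ and $Q'\in B$, then $\cT_*(V)$ is at least the right hand side of \eqref{bound}. When $A=B=\cP_n$ this says $\cT_*(V)\ge2\nu(V)$.
\end{corollary}

\begin{proof}
The only unitary with normalized trace $-1$ is $-I$. So the hypotheses of Theorem \ref{criterion} hold for small $\alpha$, and we take $\delta=0$.
\end{proof}

\begin{remark}
For a Hadamard-free circuit implementing a phase oracle, the image of $\lambda_{\rm in}$ is a self-orthogonal code \cite{CH}. This is the source of the factor two in \cite{Maz}. In a self-orthogonal code no word begins where another ends, as the two would overlap in exactly one place. The proof above shows that this consequence of self-orthogonality has an analogue when the $P_j$ do not commute. Counting the places where codewords begin and end is familiar from the theory of trellises.
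\end{remark}

\section{Diagonal unitaries}\label{diagsect}

\subsection{The bound $2\nu-r$}
Let $V\ket x=u(x)\ket x$ be a diagonal unitary, and let $h_w$ be as in \eqref{derivative}. The vectors $w$ for which $h_w^2$ is constant form a subspace $B_0\subseteq\FF_2^n$. Let $r(V)$ be its codimension. For a phase oracle, $r(V_f)=0$.

\begin{theorem}\label{diagonal}
For every diagonal unitary $V$,
$$\cT_*(V)\ge2\nu(V)-r(V).$$
If $V\in\cD_n$, the same bound holds for every circuit with error less than $\pi/8$.
\end{theorem}

\begin{proof}
Take $A=\cP_n$ and $B=\{X^wZ^\ell\mid w\in B_0\}$. By \eqref{derivative}, $X^wZ^\ell\in K(V^\dagger)$ exactly when $h_w$ is a constant times a character. Hence $K(V^\dagger)\subseteq B$, and the right hand side of \eqref{bound} is $\nu+(\nu-r)$.

Let $w\in B_0$. Since $h_w(x+w)=h_w(x)^{-1}$, the constant $h_w^2$ is $\pm1$. It follows that for $Q\in A$ and $Q'\in B$ we have $g(Q,Q')=\eta X^yD$, where $\eta^4=1$ and $D$ is diagonal with entries $\pm1$. The square $(X^yDX^y)D$ of $X^yD$ is again diagonal with entries $\pm1$, so $g(Q,Q')^4=I$. Thus \eqref{fourth} holds for every $\alpha$. Now apply Theorem \ref{criterion}, with $\alpha$ small in general, and with $\alpha=\pi/8$ when $V\in\cD_n$ (Lemma \ref{gauss}).
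\end{proof}

\subsection{Clean ancillas cost one more gate}\label{plusonesect}

\begin{theorem}\label{plusone}
Let $V_f$ be a phase oracle which is not Clifford. Every circuit with $\phi=\ket{0\cdots0}$ implementing $V_f$ has at least $2\nu(V_f)+1$ $T$ gates. If $\deg f=3$, the same holds for every circuit with $\phi=\ket{0\cdots0}$ and error less than $\pi/8$.
\end{theorem}

\begin{proof}
By Theorem \ref{diagonal} we only need to exclude $N=2\nu(V_f)>0$. In that case equality holds in \eqref{bound} with $A=B=\cP_n$. All the operators $Z^\ell$ lie in $K(V_f)$, and $Z$ on any ancilla fixes $\phi$. By the last assertion of Theorem \ref{criterion}, each $P_j$ commutes with $Z$ on every qubit, so it is diagonal. Therefore
$$U\iota_\phi=C\iota_\phi D,\qquad D=\prod_{j=1}^NR(\pm Z^{\ell_j}),$$
for some linear forms $\ell_j$ on $\FF_2^n$.

It follows that the error of the Clifford circuit $(C,\phi)$ for $V_fD^{-1}$ equals the error of $(U,\phi)$ for $V_f$. We apply Lemma \ref{transport} to $(C,\phi)$. If the error is zero, any sufficiently small $\alpha$ may be used. If $\deg f=3$, then $V_fD^{-1}\in\cD_n$ and we may use $\alpha=\pi/8$. Since $C(Q\ot I)C^\dagger$ is a Pauli operator for every $Q$, we get $K(V_fD^{-1})=\cP_n$.

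So $V_fD^{-1}$ is a diagonal Clifford operator. Lemma \ref{saving} now gives $\cT_*(V_f)\le2\nu(V_f)-1$, contrary to Theorem \ref{diagonal}.
\end{proof}

\begin{remark}
If $V$ is a scalar times $\prod_jR(\pm Z^{\ell_j})$, then $h_w(x)^2$ is a constant times $(-1)^{\sum_j\ell_j(w)\ell_j(x)}$. So $r(V)$ is the rank of $\sum_j\ell_j\ot\ell_j$. If $r(V)=0$, then $u^2$ is a constant times a character, and $V$ is a phase oracle times a diagonal Clifford operator. Thus on $\cD_n$ the bounds of Theorems \ref{diagonal} and \ref{plusone} are the {\it isotropy floor} of \cite{Maz}, proved there for Hadamard-free circuits.
\end{remark}

\subsection{Proof of Theorem \ref{maintoffoli}}
We may replace $V$ by $V_f$ with $f$ as in \eqref{layer}. By \eqref{derivative}, $X^wZ^\ell\in K(V_f)$ if and only if $f(x+w)+f(x)$ is affine. The coefficients of $b_tc_t$, $a_tc_t$ and $a_tb_t$ in this polynomial are the coordinates of $w$ at $a_t$, $b_t$ and $c_t$ respectively. So it is affine only for $w=0$, and $\nu(V_f)=2m+k$.

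The lower bounds, exact and approximate, now follow from Theorems \ref{diagonal} and \ref{plusone}. The upper bounds follow from Proposition \ref{chain} and Lemma \ref{saving}, as $4m+2k+1$ is odd.

To see that the threshold is sharp, take an optimal exact circuit in either model and delete one rotation from \eqref{normalform}. The resulting operator is $U'=Ue^{-i\pi J/8}$, where $J$ is a Hermitian involution. Hence $\operatorname{Re}\langle U\iota_\phi,U'\iota_\phi\rangle=\cos(\pi/8)$, and $(U',\phi)$ has fidelity at least $\cos^2(\pi/8)$ with $V$. \qed

\section{Proof of Theorem \ref{mainadder}}\label{addersect}

\subsection{The two bounds}
In this section $V=\Add_n$, acting on $2n$ qubits, and we also write $V$ for the underlying permutation of $\FF_2^{2n}$. Sums of bits and of bit vectors are taken over $\FF_2$. If $x=(a,b)$, then $Vx=(a,c)$, where
$$c_i=a_i+b_i+k_i,\qquad k_0=0,\qquad k_{i+1}=a_ib_i+a_ik_i+b_ik_i\qquad(0\le i\le n-1).$$
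The lower bound rests on two lemmas, proved at the end of the section.

\begin{lemma}\label{addernullity}
Each $\widehat V(Q,Q')$ is $\pm1$ or has absolute value at most $1/2$, and $\nu(V)=3n-3$.
\end{lemma}

\begin{lemma}\label{adderfourth}
For all Pauli operators $Q,Q'$, every diagonal entry of $g(Q,Q')^4$ is $0$ or $1$.
\end{lemma}

By these lemmas $V$ is $\pi/16$-separated and $\tau(g(Q,Q')^4)\ge0=-\cos(\pi/2)$. Theorem \ref{criterion}, with $A=B=\cP_{2n}$, shows that every circuit with error less than $\pi/16$ has at least $6n-6$ $T$ gates.

For the upper bound we use the ripple-carry circuit of \cite{Gidney}, with its AND gates (cf. \cite{Selinger,Jones}) uncomputed unitarily. For linear forms $p,q$ and one ancilla,
$$\exp\Big(\frac{i\pi}8(I-Z^p)(I-Z^q)\ot Z\Big)\ket x\ket+=\ket x\ot(iZ)^{p(x)q(x)}\ket+ .$$
The exponential is a product of four rotations. One of them acts on the ancilla alone, and $R(Z)\ket+$ differs from $\ket T$ by a Clifford operator. So, after a Hadamard gate on the ancilla, three $T$ gates give a circuit with
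\begin{equation}\label{and}
\ket x\ket T\longmapsto i^{\,p(x)q(x)}\ket x\ket{p(x)q(x)} .
\end{equation}
Its inverse, also with three $T$ gates, removes the phase and returns $\ket T$.

Since $k_{i+1}=k_i+(a_i+k_i)(b_i+k_i)$, we can compute $k_1,\dots,k_{n-1}$ into $n-1$ ancillas by means of \eqref{and} and CNOT gates. Then, for $i=n-1,\dots,0$, add $a_i+k_i$ to $b_i$ and, if $i\ge1$, reverse the computation of $k_i$. At that moment $a_{i-1},b_{i-1},k_{i-1}$ still have the values used to compute $k_i$, so all phases cancel and all catalysts are returned. The total is $6(n-1)$ $T$ gates. Preparing the catalysts from clean ancillas and restoring them afterwards costs $2(n-1)$ more. \qed

\subsection*{Proof of Lemma \ref{addernullity}}
Let $Q$ and $Q'$ be proportional to $X^vZ^\ell$ and $X^wZ^{\ell'}$. Then
\begin{equation}\label{entry}
|\widehat V(Q,Q')|=4^{-n}\Big|\sum_{x:\ V(x+v)+Vx=w}(-1)^{\ell(x)+\ell'(Vx)}\Big| .
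\end{equation}

First suppose that the coordinates $(s,t)$ of $v$ at $(a_i,b_i)$ are not both zero for some $i\le n-2$, and take the least such $i$. Translation by $v$ leaves $k_i$ unchanged, and it changes $k_{i+1}$ by
$$ta_i+sb_i+st+(s+t)k_i .$$
As $k_i$ does not depend on $a_i,b_i$, this function takes each value on half of the inputs. The condition $V(x+v)+Vx=w$ prescribes its value, so \eqref{entry} is at most $1/2$.

Now suppose $v$ is supported on $a_{n-1},b_{n-1}$. Then $V(x+v)+Vx$ is constant, and \eqref{entry} vanishes unless $w$ is this constant, in which case the sum is over all $x$. If $\ell'$ involves some $c_i$ with $i\ge1$, take the largest such $i$. With all other variables fixed, the exponent is $a_{i-1}b_{i-1}$ plus an affine function of $a_{i-1},b_{i-1}$, so \eqref{entry} is again at most $1/2$. Otherwise $\ell'$ is a combination of $a_0,\dots,a_{n-1},c_0$, and $\ell'\circ V$ is linear. Then \eqref{entry} is $1$ if $\ell=\ell'\circ V$, and is $0$ if not.

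Thus $K(V)$ consists of those $X^vZ^\ell$ with $v$ in a space of dimension $2$ and $\ell$ in a space of dimension $n+1$. Hence $\nu(V)=4n-(n+3)=3n-3$. \qed

\subsection*{Proof of Lemma \ref{adderfourth}}
Keep the notation $v,w,\ell,\ell'$. Given $x^0\in\FF_2^{2n}$, define $x^1,\dots,x^8$ by
$$x^{j+1}=x^j+v\quad(j\text{ even}),\qquad Vx^{j+1}=Vx^j+w\quad(j\text{ odd}).$$
The fourth roots of unity in $Q$ and $Q'$ disappear in the fourth power, so
$$g(Q,Q')^4\ket{x^0}=(-1)^{\ell(x^0+x^2+x^4+x^6)+\ell'(Vx^1+Vx^3+Vx^5+Vx^7)}\ket{x^8}.$$
We must show that the sign is $+1$ when $x^8=x^0$.

Assume $x^8=x^0$, and regard the bits $a_i,b_i,c_i,k_i$ of $x^j$ as functions of $j\in\ZZ/8$. For a function $h:\ZZ/8\to\FF_2$ put
$$\Delta h(j)=h(j+1)+h(j),\qquad h^\sharp(j)=h(j+4)+h(j).$$
If $h^\sharp$ is constant, then the sums of $h$ over the even and over the odd indices both vanish. It therefore suffices to prove that $a_i^\sharp,b_i^\sharp,c_i^\sharp$ are constant for $0\le i\le n-1$.

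By construction, $\Delta a_i$ and $\Delta b_i$ are constant on the even indices, while $\Delta a_i$ and $\Delta c_i$ are constant on the odd indices. The sum of $h$ over $\ZZ/8$ equals the sum of $\Delta h$ over the four even indices, and also over the four odd ones. So it vanishes for $h=a_i,b_i,c_i$, and consequently
\begin{equation}\label{carrysum}
\sum_{j\in\ZZ/8}k_i(j)=0\qquad(0\le i\le n-1).
\end{equation}
Next, $h^\sharp(j)$ is the sum of $\Delta h$ over four consecutive indices, two even and two odd. Hence $a_i^\sharp=0$. Also $\sum_{j=0}^3a_i(j)=\Delta a_i(0)+\Delta a_i(2)=0$.

We show by induction that $k_i^\sharp=0$ for $i\le n-1$, the case $i=0$ being clear. Assume $k_i^\sharp=0$. Then the sum $e_i$ of $k_i$ over four consecutive indices does not depend on which four are chosen. On the odd indices, $\Delta b_i$ is a constant plus $\Delta k_i$. So if $j'$ is the odd element of $\{j,j+1\}$,
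\begin{equation}\label{sharp}
c_i^\sharp(j)=b_i^\sharp(j)=\Delta k_i(j')+\Delta k_i(j'+2)=e_i .
\end{equation}
The formula for the carry now gives $k_{i+1}^\sharp(j)=e_i\,(a_i(j)+k_i(j))$. Summing over $j=0,\dots,3$, we find
$$\sum_{j\in\ZZ/8}k_{i+1}(j)=e_i^2=e_i .$$
If $i\le n-2$, then \eqref{carrysum} forces $e_i=0$, and so $k_{i+1}^\sharp=0$. This completes the induction. Thus \eqref{sharp} holds for all $i\le n-1$, as required. \qed

\section{Further examples}\label{examplesect}

\subsection{Example: Controlled Clifford operators}
For a unitary $V$ on $n$ qubits, let $\Lambda(V)=\mathrm{diag}(I,V)$ be its controlled version. Let $\rho(V)$ be the codimension in $\cP_n$ of $\{Q\mid VQV^\dagger=\pm Q\}$. If $V$ is Clifford and acts on $\cP_n$ by the symplectic map $\sigma$, then $\rho(V)=\rank(\sigma+1)$.

\begin{proposition}\label{controlled}
For every unitary $V$ one has $\cT_*(\Lambda(V))\ge2\rho(V)$. If $V$ is a product of Hadamard, $T^2$ and CNOT gates, then
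$$2\rho(V)\le\cT(\Lambda(V))\le2\rho(V)+3 .$$
\end{proposition}

The upper bound appears in \cite[App. B]{CC}, a paper on the robust magic cost of these gates. We include an argument for completeness.

\begin{proof}
Apply Corollary \ref{exact} to $\Lambda(V)$ with $A=B=I\ot\cP_n$. Each $g(Q,Q')^4$ is block diagonal with first block $I$, so it is not $-I$. The operator $\mathrm{diag}(Q,VQV^\dagger)$ is a Pauli operator exactly when $VQV^\dagger=\pm Q$, and the same holds with $V^\dagger$ in place of $V$. This gives the lower bound.

For the upper bound we write $\sigma$ as a product of at most $\rho+1$ transvections $t_p(y)=y+\langle y,p\rangle p$, where $\langle\ ,\ \rangle$ now denotes the symplectic form on $\cP_n$. If $\langle y,\sigma y\rangle=1$ for some $y$, put $p=y+\sigma y$. Then $t_p\sigma$ fixes $y$ and all vectors fixed by $\sigma$, so $\rho$ drops. We may therefore assume $\langle y,\sigma y\rangle=0$ for all $y$.

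In that case the form $\langle y,(\sigma+1)z\rangle$ is alternating. Since $\sigma$ is symplectic, the image of $\sigma+1$ is then isotropic, and it has a basis $a_1,b_1,\dots,a_h,b_h$ with
$$(\sigma+1)z=\sum_i\big(\langle z,a_i\rangle b_i+\langle z,b_i\rangle a_i\big).$$
It follows that, for any $s_i$ in this image, $\sigma$ is the product of the commuting transvections along the vectors $s_i$, $s_i+a_i$, $s_i+b_i$, $s_i+a_i+b_i$. Taking $s_1=0$ and $s_{i+1}=s_i+a_i+b_i$ leaves at most $2h+1$ of them after cancellation.

The transvection along $P$ is induced by $R(P)^2$. So $V$ is a product of at most $\rho+1$ such operators, a Pauli operator, and an eighth root of unity. Now $\Lambda(R(P)^2)=R(I\ot P)R(-Z\ot P)$ costs two $T$ gates, a controlled Pauli operator is Clifford, and the controlled scalar is a power of $T$.
\end{proof}

\subsection{Example: Rotations through other angles}
Suppose that every rotation $e^{i\theta P}$ with $\theta\notin\frac\pi4\ZZ$ is allowed at unit cost. The proof of Proposition \ref{observation} then shows that $(W^\dagger M'WM)^4$ is conjugate to $e^{-8i\theta_jP_j}$, which fixes no nonzero vector. For an exact implementation of a phase oracle, the operator $G$ in the proof of Theorem \ref{criterion} satisfies $G^4\iota_\phi=\iota_\phi g^4=\iota_\phi$, so the claim made there still holds. The inequality in Lemma \ref{saving} and the exact case of Theorem \ref{plusone} do not depend on the angles. Hence the two exact counts in Theorem \ref{maintoffoli} are unchanged over this larger gate set.

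\subsection*{Question}
Where does $\cT(\Add_n)$ lie between $6n-6$ and $8n-8$? By Theorem \ref{mainadder}, any better lower bound must use the fact that the ancillas are clean.

\begin{thebibliography}{99}

\bibitem{AM} M. Amy and M. Mosca, \emph{$T$-count optimization and Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{65} (2019), 4771--4784.

\bibitem{BCHK} M. Beverland, E. Campbell, M. Howard, and V. Kliuchnikov, \emph{Lower bounds on the non-Clifford resources for quantum computations}, Quantum Sci. Technol. \textbf{5} (2020), 035009, arXiv:1904.01124.

\bibitem{BK} S. Bravyi and A. Kitaev, \emph{Universal quantum computation with ideal Clifford gates and noisy ancillas}, Phys. Rev. A \textbf{71} (2005), 022316.

\bibitem{CH} E. T. Campbell and M. Howard, \emph{Unified framework for magic state distillation and multiqubit gate synthesis with reduced resource cost}, Phys. Rev. A \textbf{95} (2017), 022316.

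\bibitem{CC} \emph{Extensive robust magic cost of controlled-Clifford gates}, preprint, arXiv:2612.16497 (2026).

\bibitem{Gidney} C. Gidney, \emph{Halving the cost of quantum addition}, Quantum \textbf{2} (2018), 74, arXiv:1709.06648.

\bibitem{GKMR} D. Gosset, V. Kliuchnikov, M. Mosca, and V. Russo, \emph{An algorithm for the $T$-count}, Quantum Inf. Comput. \textbf{14} (2014), 1261--1276, arXiv:1308.4134.

\bibitem{HC} L. E. Heyfron and E. T. Campbell, \emph{An efficient quantum compiler that reduces $T$ count}, Quantum Sci. Technol. \textbf{4} (2019), 015004.

\bibitem{JW} J. Jiang and X. Wang, \emph{Lower bound for the $T$ count via unitary stabilizer nullity}, Phys. Rev. Applied \textbf{19} (2023), 034052, arXiv:2103.09999.

\bibitem{Jones} C. Jones, \emph{Low-overhead constructions for the fault-tolerant Toffoli gate}, Phys. Rev. A \textbf{87} (2013), 022328.

\bibitem{Litinski} D. Litinski, \emph{A game of surface codes: large-scale quantum computing with lattice surgery}, Quantum \textbf{3} (2019), 128.

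\bibitem{Maz} A. R. Mazumder, \emph{Exact $T$-counts of CCZ layers from an isotropy bound}, preprint, arXiv:2610.01024 (2026).

\bibitem{Selinger} P. Selinger, \emph{Quantum circuits of $T$-depth one}, Phys. Rev. A \textbf{87} (2013), 042302, arXiv:1210.0974.

\bibitem{Zhu} C. Zhu, Y.-A. Chen, Z. Shen, Z. Liu, Z. Yu, and X. Wang, \emph{Amortized stabilizer R\'enyi entropy of quantum dynamics}, preprint, arXiv:2409.06659 (2024).

\end{thebibliography}
\end{document}
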